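\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{sp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\wH}{\widetilde{H}}
\newcommand{\wW}{\widetilde{W}}
\newcommand{\wG}{\widetilde{G}}
\newcommand{\pto}{\stackrel{\mathbb{P}}{\to}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
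\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{hyp}{Assumption}
\numberwithin{equation}{section}

\begin{document}
\title[Spectral phase transitions for deep generative priors]{Spectral phase transitions for deep generative priors and multilayer Gaussian models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Generative priors, multilayer inference, BBP transitions, weak recovery, approximate message passing, matrix Dyson equation}

\begin{abstract}
Aubin, Loureiro, Maillard, Krzakala and Zdeborov\'a (2019) predicted that, when the spike of a Wigner matrix is generated by a random neural network, a spectral method called LAMP attains the weak-recovery threshold of approximate message passing (AMP). Their proof covers a single linear layer. We prove the prediction for nonlinear networks of every fixed depth, and we determine the outlier and the overlap of its eigenvector. This follows from a general theorem on forests of Gaussian layers with vector-valued units, observed through arbitrary labels and through spiked matrices between arbitrary pairs of layers. Let $\kappa$ be the spectral radius of the linearized state evolution. If $\kappa>1$, then, under a nondegeneracy condition, the Hessian of the Thouless--Anderson--Palmer free energy has an informative outlier. If $\kappa\le1$, no bounded matrix-valued preprocessing produces an extreme outlier. In particular, spectral methods attain the AMP threshold for phase retrieval with deep generative priors. For the sign activation, we also show that the LAMP threshold is information-theoretically optimal with one layer, and that it can miss the optimal threshold by a factor exponential in the depth.
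\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A signal that a neural network produces from a low-dimensional latent vector should be easier to estimate than an unstructured one. Aubin, Loureiro, Maillard, Krzakala and Zdeborov\'a~\cite{aubin19} quantified this gain in the spiked Wigner model
\[
Y=\frac{\beta}{n}xx^\top+G,\qquad x=\varphi(Wz)\in\R^n,
\]
where $G$ is a GOE matrix, $W$ is a known Gaussian matrix and the latent vector $z$ has dimension $n/\alpha$. Principal component analysis requires $\beta>1$. For the sign activation, they found that the uninformative fixed point of approximate message passing (AMP) is already unstable when $\beta^2(1+4\alpha/\pi^2)>1$. Analogous thresholds for phase retrieval with priors of arbitrary depth were derived in~\cite{aubin20}.

Instability says that AMP amplifies a small initial correlation with the signal. It does not supply that correlation. For this purpose, the authors of~\cite{aubin19} linearized AMP and obtained, for odd normalized activations, the \emph{LAMP operator}
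\begin{equation}\label{eq:lamp1}
\big((1-b^2)I+b^2WW^\top\big)\big(\beta Y-\beta^2I\big),\qquad b=\E_{g\sim\mathcal N(0,1)}[g\varphi(g)].
\end{equation}
They predicted that its leading eigenvector becomes informative exactly at the AMP threshold, through a transition of Baik--Ben Arous--P\'ech\'e (BBP) type~\cite{bbp}, and that no estimator succeeds earlier. They established the spectral transition for one linear layer. For nonlinear activations the evidence was heuristic and numerical. To our knowledge, the problem has remained open for every nonlinear network, even with one layer.

This prediction is an instance of a broader principle~\cite{redemption,saade}: whenever the uninformative fixed point of message passing is unstable, the Hessian of the Thouless--Anderson--Palmer (TAP) free energy at that point should reveal the signal. For dense Gaussian data, the principle has been verified one model at a time. Recently, Krzakala, Mergny and Piccolo~\cite{kmp} proved it for multi-index models, which have one Gaussian layer and matrix weights that need not commute. Their key idea is to compare a self-adjoint linearization of the noise matrix with a free operator, and to control that operator by completing a square on Fock space at a real solution of a Dyson equation. The stability of the same solution then limits what any preprocessing can achieve.

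In this work, we use this idea to prove the principle for networks. We allow any finite forest of Gaussian layers, vector-valued units, arbitrary noisy activations, labels attached to any layer, and spiked matrices linking any pair of layers. A single number $\kappa$ governs all these models. When $\kappa\le1$, the extreme eigenvalues of every preprocessed spectral matrix stick to the bulk. When $\kappa>1$, the TAP Hessian has an outlier at zero and achieves weak recovery. For scalar units we compute the overlap in every layer, which settles the LAMP prediction at every depth.

Two difficulties are specific to networks. First, the signal is a nonlinear function of the same matrices from which the estimator is built, and each hidden layer is both an output and an input. We handle this by a saddle-point formula for the limiting Schur complement, in which the activations enter only through conditional second moments. Second, the Dyson equation couples all the layers and has no explicit solution above the threshold. We show that each of its solutions in a natural domain produces both a certificate of stability and a null vector of the Schur complement. The equation therefore never has to be solved.

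\subsection{Notation}
The eigenvalues of a symmetric matrix are listed in \emph{increasing} order, $\lambda_1\le\lambda_2\le\cdots$. We write $\preceq$ for the Loewner order, $\spec$ for the spectrum and $\rho$ for the spectral radius. An event holds \emph{with high probability} (w.h.p.) if its probability tends to one. The letter $c$ denotes positive constants independent of $n$.

Each unit of a network has input coordinates, marked $h$, and output coordinates, marked $x$. The corresponding blocks of a matrix $N$ are $N^{hh},N^{hx},N^{xh},N^{xx}$. A block-diagonal matrix is written $Z=\diag(Z^h,Z^x)$, and we set $J^h=\diag(I,0)$ and $J^x=\diag(0,I)$. Blocks of size zero are omitted. For tuples of matrices indexed by layers, products, expectations and inequalities are taken layer by layer, and $\langle Z,Z'\rangle=\sum_\ell\Tr Z_\ell^\top Z'_\ell$.

\subsection{Model}
Let $\cV$ be a finite rooted forest, whose vertices we call \emph{layers}. The parent of $\ell$ is denoted by $\pi(\ell)$, or by $\pi$ when $\ell$ is clear. Layer $\ell$ has $n_\ell$ units. Unit $i$ has an input $h_i^\ell\in\R^{r_\pi}$, a hidden output $x_i^\ell\in\R^{r_\ell}$ and an observed label $y_i^\ell$, which may be constant. Here $r_\ell\ge0$, and roots have no input. Let $X^\ell\in\R^{n_\ell\times r_\ell}$ have rows $x_i^\ell$. Starting from the roots, we generate
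\[
h_i^\ell=(W^\ell X^{\pi})_i,\qquad (x_i^\ell,y_i^\ell)\sim P_\ell(\,\cdot\mid h_i^\ell)\quad\text{independently},
\]
where $P_\ell$ is a probability kernel and the $W^\ell\in\R^{n_\ell\times n_\pi}$ have independent $\mathcal N(0,1/n_\pi)$ entries.

We are also given a finite multigraph on $\cV$. Each edge between distinct layers is listed in both orientations $e=(\ell,m)$ and $\bar e=(m,\ell)$. Each loop is listed once, with $\bar e=e$. For fixed matrices $\Lambda_e=\Lambda_{\bar e}^\top\in\R^{r_\ell\times r_m}$, let
\[
Y^e=\frac1nX^\ell\Lambda_eX^{m\top}+G^e,\qquad G^{\bar e}=G^{e\top}.
\]
The noise $G^e$ has independent $\mathcal N(0,1/n)$ entries, except that for a loop it is a GOE matrix with off-diagonal variance $1/n$. The noise matrices of different unoriented edges are independent of each other and of the network. We observe all the $W^\ell$, $y_i^\ell$ and $Y^e$.

A \emph{typical unit} of layer $\ell$ is given by $h\sim\mathcal N(0,I)$ and $(x,y)\sim P_\ell(\,\cdot\mid h)$. With $u=(h,x)$, define
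\[
C_\ell(y)\coloneqq\E[uu^\top\mid y],\qquad R_\ell(y)\coloneqq C_\ell(y)-J^h .
\]

\begin{hyp}\label{hyp:model}
As $n\to\infty$, $n_\ell/n\to a_\ell\in(0,\infty)$ while all other parameters remain fixed. In each layer, a typical unit satisfies $\E\|x\|^4<\infty$ and the normalization $\E[xx^\top]=I$.
\end{hyp}

In particular, $\E R^{hh}=0$ and $\E R^{xx}=I$. We study the following class of estimators.

\begin{defn}\label{def:H}
A \emph{preprocessing} $(T,\Gamma)$ consists of fixed working dimensions $k_\ell\ge0$, not all zero, bounded measurable maps $T_\ell$ from labels to symmetric matrices of size $k_\pi+k_\ell$, and matrices $\Gamma_e=\Gamma_{\bar e}^\top\in\R^{k_\ell\times k_m}$. Its \emph{spectral matrix} $H_n$ is the symmetric operator on tuples $v=(v^\ell)$, $v^\ell\in\R^{n_\ell\times k_\ell}$, defined by
\begin{equation}\label{eq:H}
\langle v,H_nv\rangle=\sum_{\ell}\sum_{i=1}^{n_\ell}w_i^{\ell\top}T_\ell(y_i^\ell)\,w_i^\ell-\sum_{e=(\ell,m)}\Tr\big(\Gamma_e^\top v^{\ell\top}Y^ev^m\big),\qquad w_i^\ell=\big((W^\ell v^\pi)_i,\,v_i^\ell\big).
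\end{equation}
\end{defn}

The \emph{signal subspace} $\cX$ consists of the tuples $(X^\ell\Psi_\ell^\top)$ with $\Psi_\ell\in\R^{k_\ell\times r_\ell}$. Its dimension is at most $d_\ast=\sum_\ell k_\ell r_\ell$. A random unit vector achieves \emph{weak recovery} if, for some $\epsilon>0$, its projection onto $\cX$ has norm at least $\epsilon$ w.h.p.

We finally define the threshold. For a tuple $N=(N_\ell)$ of matrices of compatible sizes, let $\cS_{\Gamma,\Lambda}[N]$ be the block-diagonal tuple with
\begin{equation}\label{eq:S}
\cS_{\Gamma,\Lambda}[N]^h_\ell=N_{\pi(\ell)}^{xx},\qquad
\cS_{\Gamma,\Lambda}[N]^x_\ell=\sum_{m:\,\pi(m)=\ell}\frac{a_m}{a_\ell}N_m^{hh}+\sum_{e=(\ell,m)}a_m\Gamma_eN_m^{xx}\Lambda_e^\top .
\end{equation}
We abbreviate $\cS=\cS_{\Lambda,\Lambda}$. Let $\cD_k$ be the space of symmetric block-diagonal tuples with blocks of sizes $k_\pi$ and $k_\ell$. Define
\begin{equation}\label{eq:kappa}
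\cK\colon\cD_r\to\cD_r,\qquad\cK[Z]\coloneqq\cS\big[\E[RZR]\big],\qquad\kappa\coloneqq\rho(\cK).
\end{equation}
When $\E[u\mid y]=0$ in every layer, Bayes-optimal multilayer AMP has an uninformative fixed point. Up to the order of the updates, $\cK$ is the linearization of its state evolution there~\cite{manoel,aubin19,aubin20}, so $\kappa=1$ is the AMP threshold. The proofs use neither this interpretation nor the centering condition.

\subsection{Main results}
Our first result identifies the bulk edge and bounds the threshold of every preprocessing from below. The class is closed under $H_n\mapsto-H_n$, so the result also covers the largest eigenvalues.

\begin{thm}\label{thm:lower}
Suppose that Assumption~\ref{hyp:model} holds. For every preprocessing there is a constant $\lambda_-$, independent of the matrices $\Lambda_e$, such that $\lambda_j(H_n)\pto\lambda_-$ for every fixed $j>d_\ast$. If $\kappa\le1$, then this convergence holds for every fixed $j\ge1$.
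\end{thm}

We next show that the bound is attained.

\begin{hyp}\label{hyp:C}
There is $c_0\in(0,1)$ such that $c_0I\preceq C_\ell(y)\preceq c_0^{-1}I$ almost surely, for every $\ell$.
\end{hyp}

\begin{defn}\label{def:TAP}
The \emph{TAP Hessian} $H_n^\ast$ is the spectral matrix with $k_\ell=r_\ell$, $\Gamma_e=\Lambda_e$ and
\[
T_\ell(y)=C_\ell(y)^{-1}-J^h+\diag\Big(0,\sum_{e=(\ell,m)}a_m\Lambda_e\Lambda_e^\top\Big).
\]
Its edge is denoted by $\lambda_-^\ast$. The model is \emph{noncritical} if the adjoint $\cK^\ast$ has no nonzero positive semidefinite fixed point. This holds in particular when $1$ is not an eigenvalue of $\cK$.
\end{defn}

\begin{thm}\label{thm:TAP}
Suppose that Assumptions~\ref{hyp:model} and~\ref{hyp:C} hold.
\begin{enumerate}
\item If $\kappa\le1$, then $\lambda_1(H_n^\ast)\pto\lambda_-^\ast$. Moreover, $\lambda_-^\ast>0$ if $\kappa<1$, and $\lambda_-^\ast=0$ if $\kappa=1$.
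\item If $\kappa>1$ and the model is noncritical, then $\lambda_-^\ast>0$, while $\operatorname{dist}(0,\spec H_n^\ast)\pto0$. Any unit eigenvector associated with $\lambda_1(H_n^\ast)$ achieves weak recovery.
\end{enumerate}
\end{thm}

The two extra conditions in (2) can be enforced by discarding a little information.

\begin{cor}\label{cor:all}
Suppose that Assumption~\ref{hyp:model} holds, that $\E[uu^\top]\succ0$ in every layer, and that $\kappa>1$. After a suitable truncation of the labels and the addition of independent noise to the labels and the $Y^e$, the bottom eigenvector of the TAP Hessian achieves weak recovery.
\end{cor}

To describe the overlaps, let $\cO=\{D\in\cD_r: D\succeq0,\ D^h\prec I\}$. We will show that the equation
\begin{equation}\label{eq:FP}
D=\cS[N(D)],\qquad N(D)\coloneqq\E\big[R-(I+RD)^{-1}R\big],
\end{equation}
has a largest solution $D_\ast$ in $\cO$. Set $Q_\ell\coloneqq N(D_\ast)_\ell^{xx}$. We call the model \emph{scalar} if all $r_\ell\le1$. In that case $\cK$ is a matrix with nonnegative entries.

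\begin{thm}\label{thm:scalar}
Suppose that Assumptions~\ref{hyp:model} and~\ref{hyp:C} hold, that the model is scalar, that $\cK$ is irreducible, and that $\kappa>1$. Then $\lambda_1(H_n^\ast)\pto0$, and $\lambda_2(H_n^\ast)\ge c$ w.h.p. In every layer with $r_\ell=1$, the bottom eigenvector $v$ satisfies
\[
\frac{\langle v^\ell,X^\ell\rangle^2}{\|v^\ell\|^2\,\|X^\ell\|^2}\pto Q_\ell>0 .
\]
\end{thm}

We now specialize to a \emph{generative prior} of depth $L$. The layers form a path $0,1,\dots,L$, and $n=n_L$. The entries of $x^0$ are i.i.d., with unit second moment and finite fourth moment, and
\[
x^\ell=\varphi_\ell(W^\ell x^{\ell-1}),\qquad \ell=1,\dots,L.
\]
The activations are measurable and act entrywise. For $g\sim\mathcal N(0,1)$, we assume that $\E\varphi_\ell(g)^2=1$, that $\E\varphi_\ell(g)^4<\infty$, and that $b_\ell\coloneqq\E[g\varphi_\ell(g)]$ satisfies $0<|b_\ell|<1$. The upper bound means exactly that $\varphi_\ell$ is not linear. Define
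\[
\chi\coloneqq\sum_{\ell=0}^L\frac1{a_\ell}\prod_{j=\ell+1}^Lb_j^4,\qquad K_0\coloneqq I,\qquad K_\ell\coloneqq(1-b_\ell^2)I+b_\ell^2W^\ell K_{\ell-1}W^{\ell\top}.
\]
Given $Y=\frac\beta n x^Lx^{L\top}+G$ with $\beta>0$, the LAMP operator is $F_n\coloneqq K_L(\beta Y-\beta^2I)$. For $L=1$, this is~\eqref{eq:lamp1}. Its eigenvalues are real, and we list them as $\theta_1\ge\theta_2\ge\cdots$. Let $\hat x$ be a unit right eigenvector associated with $\theta_1$.

\begin{thm}\label{thm:LAMP}
For every generative prior as above, LAMP undergoes the following transition.
\begin{enumerate}
\item If $\beta^2\chi<1$, there is $\theta_\ast\in(0,1)$ such that $\theta_j\pto\theta_\ast$ for every fixed $j$, and $\langle\hat x,x^L\rangle^2/n\pto0$.
\item If $\beta^2\chi>1$, then $\theta_1\pto1$, $\theta_2\le1-c$ w.h.p., and $\langle\hat x,x^L\rangle^2/n\pto q_L>0$. Here $(q_\ell,A_\ell)_{\ell=0}^L$ is the largest solution, with $q_\ell\in[0,1)$ and $A_\ell\ge0$, of
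\begin{equation}\label{eq:LAMPFP}
1-q_\ell=\frac{s_\ell}{1+A_\ell s_\ell},\qquad A_{\ell-1}=\frac{a_\ell}{a_{\ell-1}}\frac{b_\ell^2A_\ell}{1+A_\ell s_\ell}\quad(\ell\ge1),\qquad A_L=\beta^2q_L,
\end{equation}
where $s_0=1$ and $s_\ell=1-b_\ell^2q_{\ell-1}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:PR}
For the same priors, a spectral estimator has a nonvanishing overlap with $x^L$ in each of the following cases. In each case, the stated inequality is equivalent to $\kappa>1$.
\begin{enumerate}
\item We observe $\alpha n$ labels $y_i\sim P(\,\cdot\mid h_i)$, where $h=W^{L+1}x^L$, and $\alpha\chi\,\E\big[(\E[h^2\mid y]-1)^2\big]>1$. For noiseless real phase retrieval, the condition is $\alpha>1/(2\chi)$.
\item We observe $\frac\beta nx^Lx'^{\top}+G$, where $x'\in\R^{\alpha n}$ is the output of an independent root, and $\alpha\beta^4\chi>1$.
\end{enumerate}
\end{cor}

Our last result concerns the statistical optimality of the threshold $\beta^2\chi=1$.

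\begin{thm}\label{thm:IT}
In the spiked Wigner model, let $x^0$ be standard Gaussian and let every $\varphi_\ell$ be the sign function.
\begin{enumerate}
\item If $L=1$ and $\beta^2\chi<1$, then every unit-norm estimator $\hat x(W^1,Y)$ satisfies $\E\langle\hat x,x^1\rangle^2/n\to0$.
\item For every $L$, exhaustive search has a nonvanishing overlap with $x^L$ if $\beta^2>4a_1\log2$.
\end{enumerate}
\end{thm}

With one layer, LAMP is therefore statistically optimal for every compression ratio. This does not persist with depth. If $n_\ell=2^\ell n_0$, then $1/\chi>1-8/\pi^2>0.189$ for every $L$, whereas exhaustive search succeeds for $\beta^2>2^{3-L}\log2$. The latter bound is below $0.174$ for $L\ge5$.

\begin{rmk}
Theorem~\ref{thm:lower} concerns the matrices of Definition~\ref{def:H}. It is not a hardness result for all efficient algorithms. The condition $\E[uu^\top]\succ0$ excludes noiseless linear layers, but allows noisy ones.
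\end{rmk}

\subsection{Related work}

\textbf{Generative priors.}
The LAMP operator and the thresholds above were derived in~\cite{aubin19,aubin20}, building on multilayer AMP~\cite{manoel}. For one layer, a variational formula for the mutual information is proved in~\cite{aubin19}. For the sign activation, its optimizer was found numerically, and Theorem~\ref{thm:IT}(1) confirms the resulting threshold. Recovery guarantees for expansive ReLU priors, without sharp constants, were obtained in~\cite{hand,cocola}.

\textbf{Spectral methods at the AMP threshold.}
For single-index models, the spectral transition and the optimal preprocessing were found in~\cite{luli,mm}. Their derivation from the TAP Hessian appears in~\cite{maillard}, and orthogonally invariant designs are treated in~\cite{zjvm}. Multi-index models were solved in the commuting case in~\cite{kzm,defilippis} and in general in~\cite{kmp}. Block-structured and multi-view spiked Wigner models were analyzed in~\cite{mkk,ysl}. In our terminology, a Gaussian index model is one root with one labelled child, and these spiked models consist only of roots. None of them has a hidden nonlinear layer. For sparse planted models, a general counterpart of Corollary~\ref{cor:all} is due to Liu, Mohanty and Raghavendra~\cite{lmr}.

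\textbf{Random matrix context.}
The plan of our proof is that of~\cite{kmp}. From that paper we take the signal--noise decomposition, the comparison of a linearization with its free model, the Cauchy--Schwarz argument against the stability operator, and the monotone iteration for the Dyson equation. Our stability certificate extends their test matrix to forests. The completion of squares on Fock space goes back to Lehner~\cite{lehner}. We use it with an indefinite weight, which gives the spectral gap and the resolvent in one step. The comparison theorem is due to Bandeira, Boedihardjo and van Handel~\cite{bbvh}, and it was applied to spectral phase transitions in~\cite{bcsv}. Theorem~\ref{thm:IT}(1) uses the subgaussian second-moment method of~\cite{pwbm}.

\subsection{Overview}
Section~\ref{section:outline} sets up the proofs and states three propositions that hold for every preprocessing. Section~\ref{section:edge} proves the two that concern the noise spectrum. Section~\ref{section:outlier} proves the outlier equation and Theorem~\ref{thm:lower}. Section~\ref{section:TAP} analyzes the TAP Hessian, and Section~\ref{section:priors} treats generative priors.

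\section{Outline of proofs}\label{section:outline}

Assumption~\ref{hyp:model} is in force from now on. We use standard facts about a linear map $\mathcal L$ on $\cD_k$ that preserves positive semidefiniteness. It satisfies $\rho(\mathcal L)=\lim_j\|\mathcal L^j[I]\|^{1/j}$. By the Perron--Frobenius theorem for cones, both $\mathcal L$ and $\mathcal L^\ast$ have a positive semidefinite eigenvector with eigenvalue $\rho(\mathcal L)$.

\subsection{Signal--noise decomposition}

\begin{lem}\label{lem:LLN}
For every layer and every bounded measurable $f$,
\[
\frac1{n_\ell}\sum_if(y_i^\ell)\pto\E f(y),\qquad\frac1{n_\ell}\sum_if(y_i^\ell)\,u_i^\ell u_i^{\ell\top}\pto\E[f(y)C_\ell(y)].
\]
\end{lem}

\begin{proof}
We argue by induction from the roots. Given $X^\pi$, the units of layer $\ell$ are i.i.d., with input law $\mathcal N(0,X^{\pi\top}X^\pi/n_\pi)$. This covariance tends to $I$, so the density of the input law relative to $\mathcal N(0,I)$ tends to $1$ in $L^4$. By H\"older's inequality, the conditional means of the summands converge to the stated limits, and the conditional third moment of $\|u_i^\ell\|$ stays bounded. The weak law of large numbers for triangular arrays applies.
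\end{proof}

Let $\Pi_\ell$ be the projection onto the column span of $X^\ell$. The units depend on $W^\ell$ only through $W^\ell X^\pi$, which is independent of $W^\ell\Pi_\pi^\perp$ given $X^\pi$. Replace the pieces $W^\ell\Pi_\pi$ and $G^e-\Pi_\ell^\perp G^e\Pi_m^\perp$ by the same pieces of fresh independent copies. This produces matrices $(\wW,\wG)$ with the law of $(W,G)$ that are independent of
\[
\mathcal F\coloneqq\sigma\big(\text{all units, and the matrices }\Pi_\ell^\perp G^eX^m\big).
\]
Define the \emph{noise matrix} $\wH_n$ by~\eqref{eq:H}, with $\wW^\ell$ and $\wG^e$ in place of $W^\ell$ and $Y^e$. Then $H_n$ and $\wH_n$ have the same compression $P_n$ to $\cX^\perp$. Both have norm $O(1)$ w.h.p.

\subsection{Bulk spectrum}
To make $\wH_n$ affine in the Gaussian variables, we give each unit two further coordinates $\omega,g\in\R^{k_\pi}$. Let $\bT_\ell(y)$ be the symmetric matrix of the quadratic form
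\[
(\omega,g,v)\mapsto(\omega,v)^\top T_\ell(y)(\omega,v)+2g^\top\omega .
\]
Let $\bT_n$ be block diagonal with one block $\bT_\ell(y_i^\ell)$ per unit. Set $\bL_n\coloneqq\bT_n-\bX_n$, where $\bX_n$ is the symmetric matrix of the form
\[
2\sum_\ell\Tr\big(g^{\ell\top}\wW^\ell v^\pi\big)+\sum_{e=(\ell,m)}\Tr\big(\Gamma_e^\top v^{\ell\top}\wG^ev^m\big).
\]
On each unit, the $(\omega,g)$-block of $\bL_n$ is $\big(\begin{smallmatrix}T^{hh}&I\\I&0\end{smallmatrix}\big)$, with inverse $\big(\begin{smallmatrix}0&I\\I&-T^{hh}\end{smallmatrix}\big)$. Eliminating this block imposes $\omega^\ell=\wW^\ell v^\pi$ and leaves the Schur complement $\wH_n$. Hence $\bL_n$ is invertible if and only if $\wH_n$ is, and then
\begin{equation}\label{eq:inverse}
\bL_n^{-1}=\bL^\circ+\bF\wH_n^{-1}\bF^\top .
\end{equation}
Here $\bL^\circ$ and $\bF$ have norm $O(1)$ w.h.p.\ and do not depend on $T^{xx}$. The $(\omega,v)$-block of $\bL^\circ$ vanishes, and the $(\omega,v)$-components of $\bF v$ are $(\wW^\ell v^\pi,v^\ell)$.

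\begin{defn}\label{def:stable}
For $B\in\cD_k$, acting on the coordinates $(g,v)$, set $\bM_\ell(y)\coloneqq(\bT_\ell(y)-0\oplus B_\ell)^{-1}$. Let $M_\ell(y)$ be its $(g,v)$-block and $\Sigma_\ell(y)$ its $(\omega,v)$-block. The two halves of each are again marked $h$ and $x$. We call $B$ a \emph{stable solution} if $\bM$ is essentially bounded, if the matrix Dyson equation
\begin{equation}\label{eq:MDE}
B=\cS_{\Gamma,\Gamma}[\E M]
\end{equation}
holds, and if the operator $\cK_M[Z]\coloneqq\cS_{\Gamma,\Gamma}\big[\E[MZM]\big]$ on $\cD_k$ satisfies $\rho(\cK_M)<1$.
\end{defn}

The right-hand side of~\eqref{eq:MDE} has derivative $\cK_M$ in $B$. By the implicit function theorem, a stable solution persists, and varies smoothly, when a small constant matrix is added to each $T_\ell$. Write $V_\ell\coloneqq\E M_\ell^{xx}$, so that $B_\ell^h=V_\pi$ for a solution. Whenever $B^h$ is invertible, eliminating $g$ gives
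\begin{equation}\label{eq:elim}
\Sigma^{-1}=T+\diag\big((B^h)^{-1},-B^x\big),\qquad M=U\Sigma U-\diag\big((B^h)^{-1},0\big),\qquad U\coloneqq\diag\big((B^h)^{-1},I\big).
\end{equation}

\begin{prop}\label{prop:resolvent}
Suppose that a stable solution exists, and let $\bM_n$ be block diagonal with blocks $\bM_\ell(y_i^\ell)$. Then $\spec(\wH_n)\cap[-c,c]=\emptyset$ w.h.p. Moreover,
\begin{equation}\label{eq:iso}
\langle\xi,(\bL_n^{-1}-\bM_n)\xi\rangle\pto0
\end{equation}
whenever $\|\xi\|=O_{\mathbb P}(1)$ and $(\xi,\mathcal F)$ is independent of $(\wW,\wG)$. The stable solution is unique. If in addition $0\prec\wH_n\preceq tI$ w.h.p., then $V_\ell\succeq t^{-1}I$ and $\Sigma_\ell(y)\succeq cI$ almost surely.
\end{prop}

Replacing $T$ by $T+\eta J^x$ replaces $\wH_n$ by $\wH_n+\eta I$. Let $\mathcal I$ be the open set of $\eta\in\R$ for which this shifted preprocessing has a stable solution.

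\begin{prop}\label{prop:edge}
The set $\mathcal I$ has a connected component $(\eta_\ast,\infty)$, with $\eta_\ast$ finite. For every fixed $j$, we have $\lambda_j(\wH_n)\pto\lambda_-\coloneqq-\eta_\ast$.
\end{prop}

\subsection{Outlier equation}
When $P_n\succ0$, the Schur complement of $P_n$ in $H_n$ is described by the quadratic form
\begin{equation}\label{eq:Sn}
S_n(\Psi)\coloneqq\frac1n\min\big\{\langle v,H_nv\rangle:\ v^\ell=X^\ell\Psi_\ell^\top+\tilde v^\ell,\ \tilde v\in\cX^\perp\big\}.
\end{equation}
We denote the minimizer by $v(\Psi)$, and we use the same letter for a quadratic form and for its bilinear form.

\begin{prop}\label{prop:schur}
If $\lambda_->0$, then $S_n(\Psi)\pto S(\Psi)$ for every $\Psi$, where
\begin{equation}\label{eq:Slim}
S(\Psi)=\sum_\ell a_\ell\max_{\Xi_\ell}\Big\{2\Tr\Psi_\ell^\top\Xi_\ell-\E\Tr\big(Z_\ell^\top M_\ell Z_\ell R_\ell\big)\Big\}-\sum_{e=(\ell,m)}a_\ell a_m\Tr\big(\Psi_\ell^\top\Gamma_e\Psi_m\Lambda_e^\top\big)
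\end{equation}
and $Z_\ell=\diag(\Psi_\pi,\Xi_\ell)$. The maximizer is the unique solution of
\begin{equation}\label{eq:stat}
\Psi_\ell=\E[M_\ell Z_\ell R_\ell]^{xx}.
\end{equation}
With this choice of $\Xi$, for every $\Psi'$,
\begin{equation}\label{eq:grad}
S(\Psi,\Psi')=\sum_\ell a_\ell\Tr\Psi_\ell'^{\top}\Big(\Xi_\ell-\cS_{\Gamma,\Lambda}\big[\E[MZR]\big]_\ell^x\Big).
\end{equation}
\end{prop}

Null vectors of $S$ thus correspond to fixed points of $Z\mapsto\cS_{\Gamma,\Lambda}[\E[MZR]]$. When $\kappa\le1$, the Cauchy--Schwarz inequality excludes nonzero fixed points. For the TAP Hessian with $\kappa>1$, the solution $D_\ast$ of~\eqref{eq:FP} is one.

\section{The lower spectral edge}\label{section:edge}

\subsection{Comparison with a free model}
We use the following result~\cite[Theorems 2.8 and 2.10]{bbvh}. Let $\mathsf X=\mathsf X_0+\sum_k\gamma_k\mathsf X_k$ be a $d\times d$ matrix with self-adjoint deterministic coefficients and independent standard Gaussian variables $\gamma_k$. Let $\mathsf X_{\rm free}=\mathsf X_0\otimes1+\sum_k\mathsf X_k\otimes s_k$, where $(s_k)$ is a free semicircular family with trace $\tau$. Set $\sigma^2=\|\sum_{k\ge1}\mathsf X_k^2\|$, and let $\nu^2$ be the operator norm of the covariance matrix of the entries of $\mathsf X$. For a universal constant $c_1$, with probability at least $1-e^{-t^2}$,
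\begin{equation}\label{eq:BBvH1}
\spec(\mathsf X)\subseteq\spec(\mathsf X_{\rm free})+c_1\big(\sqrt{\nu\sigma}(\log d)^{3/4}+\nu t\big)[-1,1].
\end{equation}
Furthermore, for $\delta>0$,
\begin{equation}\label{eq:BBvH2}
\big\|\E(\mathsf X-i\delta)^{-1}-(\mathrm{id}\otimes\tau)(\mathsf X_{\rm free}-i\delta)^{-1}\big\|\le c_1\nu^2\sigma^2\delta^{-5}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:resolvent}]
\emph{Step 1: The covariance map.}
Condition on $\mathcal F$ and $\xi$, and write $\bX_n=\sum_k\gamma_k\mathsf X_k$. Each $\gamma_k$ appears in boundedly many entries, with coefficients $O(n^{-1/2})$, and each entry involves boundedly many $\gamma_k$. Hence $\nu=O(n^{-1/2})$.

Set $\cS_n[\mathsf N]=\sum_k\mathsf X_k\mathsf N\mathsf X_k$. Let $\mathsf N$ be block diagonal over the units, with bounded blocks that depend only on the layer and the label, and let $N_\ell(y)$ be their $(g,v)$-parts. Apart from the diagonal entries of the GOE matrices, each $\mathsf X_k$ couples two distinct units. Summing the variances and applying Lemma~\ref{lem:LLN} shows that $\cS_n[\mathsf N]$ is block diagonal, with blocks
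\begin{equation}\label{eq:cov}
0\oplus\cS_{\Gamma,\Gamma}[\E N]_\ell+o_{\mathbb P}(1)
\end{equation}
uniformly over the units of layer $\ell$. In particular, the positive map $\cS_n$ has norm $\sigma^2=O(1)$.

\emph{Step 2: Completion of the square.}
Realize $s_k=l_k+l_k^\ast$, where the $l_k$ are the creation operators on the full Fock space. Then $l_j^\ast l_k=\delta_{jk}$, and $\tau$ is the vacuum state. Put $\fa=\sum_k\mathsf X_k\otimes l_k$, and identify a matrix $\mathsf N$ with $\mathsf N\otimes1$. We have $\fa^\ast\mathsf N\fa=\cS_n[\mathsf N]$. Expanding the product and using~\eqref{eq:MDE} and~\eqref{eq:cov}, we obtain
\begin{equation}\label{eq:square}
\bL_{\rm free}=\bT_n-\fa-\fa^\ast=(1-\bM_n\fa)^\ast\,\bM_n^{-1}\,(1-\bM_n\fa)+o_{\mathbb P}(1)
\end{equation}
in operator norm. Next, $(\bM_n\fa)^{\ast j}(\bM_n\fa)^j$ is the $j$th iterate of $\mathsf N\mapsto\cS_n[\bM_n\mathsf N\bM_n]$ applied to the identity. By~\eqref{eq:cov}, for fixed $j$,
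\[
\|(\bM_n\fa)^j\|^2=\|\cK_M^{j-1}[Z_0]\|+o_{\mathbb P}(1)
\]
for some $Z_0\in\cD_k$ independent of $j$. By stability, we may fix $j$ such that $\|(\bM_n\fa)^j\|\le1/2$ w.h.p. Then $1-\bM_n\fa$ has an inverse of norm $O(1)$, given by the Neumann series. It follows that $\bL_{\rm free}$ has an inverse of norm $O(1)$, namely
\[
\bL_{\rm free}^{-1}=(1-\bM_n\fa)^{-1}\bM_n(1-\fa^\ast\bM_n)^{-1}+o_{\mathbb P}(1).
\]
Since $\fa^\ast$ annihilates the vacuum, $(\mathrm{id}\otimes\tau)\bL_{\rm free}^{-1}=\bM_n+o_{\mathbb P}(1)$.

\emph{Step 3: Transfer to the Gaussian matrix.}
By~\eqref{eq:BBvH1} with $t=\log n$, we have $\|\bL_n^{-1}\|=O(1)$ w.h.p. The $v$-block of $\bL_n^{-1}$ is $\wH_n^{-1}$, which gives the spectral gap. For fixed $\delta>0$, the Gaussian Poincar\'e inequality bounds the variance of $\langle\xi,(\bL_n-i\delta)^{-1}\xi\rangle$ by $\nu^2\delta^{-4}\|\xi\|^4$. Its mean is controlled by~\eqref{eq:BBvH2}. In both models, the resolvents at $i\delta$ and at $0$ differ by $O(\delta)$ w.h.p. Letting $n\to\infty$ and then $\delta\to0$ proves~\eqref{eq:iso}.

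Finally, fix a layer $\ell$, a measurable set $\mathcal Y$ of labels and a vector $\xi_0$. Apply~\eqref{eq:iso} to the vector supported on layer $\ell$ with components
\begin{equation}\label{eq:test}
\xi_i=n^{-1/2}\varepsilon_i\mathbf 1_{\mathcal Y}(y_i^\ell)\,\xi_0,
\end{equation}
where the $\varepsilon_i$ are independent uniform signs. We get $\langle\xi,\bL_n^{-1}\xi\rangle\pto a_\ell\E[\mathbf 1_{\mathcal Y}\,\xi_0^\top\bM_\ell\xi_0]$. These limits determine $\bM$, which proves uniqueness. If $0\prec\wH_n\preceq tI$, they also give $M^{xx}\succeq t^{-1}I$ and $\Sigma\succeq0$, by~\eqref{eq:inverse}. By~\eqref{eq:elim}, $\Sigma$ then has a bounded inverse, so $\Sigma\succeq cI$.
\end{proof}

\subsection{Location of the edge}

\begin{proof}[Proof of Proposition~\ref{prop:edge}]
\emph{Step 1: Large shifts.}
Let $t=\eta^{-1/2}$, and set $\mathsf D_t=\diag(I,I,tI)$ in the coordinates $(\omega,g,v)$. For the shifted preprocessing,
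\[
\bM=\mathsf D_t\big(\mathsf D_t(\bT-0\oplus B)\mathsf D_t+\diag(0,0,I)\big)^{-1}\mathsf D_t .
\]
This expression is smooth in $(t,B)$ near any point with $t=0$ and $B^h=0$, where it gives $M=\diag(-T^{hh},0)$. Thus~\eqref{eq:MDE} has a solution with $B^h=0$ at $t=0$. There, $\cK_M[Z]$ depends only on $Z^h$ and has vanishing $h$-blocks, so $\cK_M^2=0$. The implicit function theorem shows that $\mathcal I$ contains all large $\eta$. Let $(\eta_\ast,\infty)$ be the corresponding component.

\emph{Step 2: Lower bound.}
For every $\eta>\eta_\ast$, Proposition~\ref{prop:resolvent} gives a fixed neighborhood of $-\eta$ that w.h.p.\ contains no eigenvalue of $\wH_n$. Since $\|\wH_n\|=O(1)$, compactness yields $\lambda_1(\wH_n)>-\eta$ w.h.p.\ for every $\eta>\eta_\ast$. In particular, $\eta_\ast$ is finite.

\emph{Step 3: Upper bound.}
Suppose that, for some $j$ and $\delta>0$, the event $\lambda_j(\wH_n)\ge-\eta_\ast+\delta$ has probability bounded away from zero along a subsequence. Insert the spectral decomposition of $\wH_n+\eta I$ into~\eqref{eq:inverse}, and test it against~\eqref{eq:test}. For fixed $\eta>\eta_\ast$, the first $j-1$ eigenvectors contribute $o_{\mathbb P}(1)$, because the signs are independent of them. On the event considered, the remaining part of $\bL_n^{-1}$ is bounded and Lipschitz in $\eta$, uniformly on $(\eta_\ast,\eta_\ast+1]$. The limits in~\eqref{eq:iso} are deterministic, so $\eta\mapsto\bM$ is bounded and Lipschitz in the essential supremum norm on this interval. By~\eqref{eq:MDE}, so is $\eta\mapsto B$. They therefore converge, as $\eta\downarrow\eta_\ast$, to a bounded solution at $\eta_\ast$.

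Differentiating~\eqref{eq:MDE} gives $B'=\cK_M[B'-J^x]$, that is,
\[
\sum_{i\ge0}\cK_M^i[J^x]=J^x-B',\qquad\eta>\eta_\ast .
\]
The right-hand side stays bounded and the terms are positive semidefinite. Hence the series also converges at $\eta_\ast$. The $h$-block of $\cK_M[J^x]_\ell$ is $\E[(M_\pi^{xx})^2]\succeq V_\pi^2$, which stays bounded below by Proposition~\ref{prop:resolvent}. Thus $J^x+\cK_M[J^x]\succ0$ at $\eta_\ast$, and so $\cK_M^i[I]\to0$ there. The solution at $\eta_\ast$ is stable, which contradicts $\eta_\ast\notin\mathcal I$.
\end{proof}

\section{The outlier equation and a lower bound on the threshold}\label{section:outlier}

\subsection{Proof of the outlier equation}

\begin{proof}[Proof of Proposition~\ref{prop:schur}]
Since $\lambda_->0$, a stable solution exists and $\wH_n\succeq cI$ w.h.p. Write $v^\ell=X^\ell\Psi_\ell^\top+\tilde v^\ell$ with $\tilde v\in\cX^\perp$. In layer $\ell$, we have $w_i=\bar w_i+\tilde w_i$, where
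\[
\bar w_i=(\Psi_\pi h_i,\Psi_\ell x_i),\qquad\tilde w_i=\big((\wW^\ell\tilde v^\pi)_i,\tilde v_i^\ell\big).
\]
Let $z_i^e$ be the rows of $\Pi_\ell^\perp G^eX^m$, and put $\zeta_i^\ell=\sum_{e=(\ell,m)}\Gamma_e\Psi_mz_i^e$. Let $\mathsf s(\Psi)$ denote the last sum in~\eqref{eq:Slim}. Since $X^{\ell\top}G^eX^m=o_{\mathbb P}(n)$,
\begin{equation}\label{eq:expand}
\langle v,H_nv\rangle=\langle\tilde v,\wH_n\tilde v\rangle+2\sum_{\ell,i}\tilde w_i^\top\big(T\bar w_i-(0,\zeta_i)\big)+\sum_{\ell,i}\bar w_i^\top T\bar w_i-n\,\mathsf s(\Psi)+o_{\mathbb P}(n).
\end{equation}
Here $T=T_\ell(y_i^\ell)$, and the error does not depend on $\tilde v$.

The right-hand side is a strictly convex function of unrestricted $\tilde v$. By Lagrange duality, we may add $2\sum_{\ell,i}\tilde v_i^{\ell\top}\Theta_\ell x_i^\ell$, minimize over all $\tilde v$, and then maximize over $\Theta_\ell\in\R^{k_\ell\times r_\ell}$. The linear term becomes $2\sum\tilde w_i^\top f_i$, where
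\[
f_i=T\bar w_i+(0,\Theta_\ell x_i-\zeta_i)
\]
is $\mathcal F$-measurable. By~\eqref{eq:inverse}, the terms involving $\tilde v$ have minimum $-\langle f,\bL_n^{-1}f\rangle$, with $f$ placed in the coordinates $(\omega,v)$. By~\eqref{eq:iso}, this equals $-\sum_{\ell,i}f_i^\top\Sigma_\ell(y_i^\ell)f_i+o_{\mathbb P}(n)$.

Given the units, the matrices $\Pi_\ell^\perp G^eX^m$ are independent for distinct oriented edges. Up to an error of Frobenius norm $O_{\mathbb P}(1)$, each has i.i.d.\ centered Gaussian rows with covariance $X^{m\top}X^m/n\pto a_mI$. After division by $n$, the terms linear in $\zeta$ therefore vanish. The terms quadratic in $\zeta$ converge to
\begin{equation}\label{eq:zeta}
-\sum_{e=(\ell,m)}a_\ell a_m\Tr\big(\Psi_m^\top\Gamma_e^\top V_\ell\Gamma_e\Psi_m\big).
\end{equation}

For the other terms, write $T=\Sigma^{-1}-\Delta$ with $\Delta=\diag(V_\pi^{-1},-B^x)$, as in~\eqref{eq:elim}. Change variables to $\Xi_\ell=-B_\ell^x\Psi_\ell-\Theta_\ell$. Then $\phi\coloneqq\Delta\bar w-(0,\Theta x)=UZu$, and one unit contributes
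\[
\bar w^\top T\bar w-(\Sigma^{-1}\bar w-\phi)^\top\Sigma(\Sigma^{-1}\bar w-\phi)=-\bar w^\top\Delta\bar w+2\bar w^\top\phi-\phi^\top\Sigma\phi .
\]
By Lemma~\ref{lem:LLN} and the formula for $U\Sigma U$ in~\eqref{eq:elim}, the average over layer $\ell$ converges to
\begin{equation}\label{eq:unit}
\Tr\Psi_\ell^\top B_\ell^x\Psi_\ell+2\Tr\Psi_\ell^\top\Xi_\ell-\E\Tr\big(Z_\ell^\top M_\ell Z_\ell C_\ell\big).
\end{equation}
Multiply by $a_\ell$, sum over $\ell$, and substitute~\eqref{eq:MDE} for $B_\ell^x$. The edge part of $B^x$ cancels~\eqref{eq:zeta}. The part coming from a child $m$ equals $a_m\E\Tr(Z_m^\top M_mZ_mJ^h)$, and turns $C_m$ into $R_m$. We obtain the expression in~\eqref{eq:Slim} before maximization.

We have shown that a quadratic form in the finite-dimensional variable $(\Psi,\Xi)$ converges coefficientwise. Its limit is strictly concave in $\Xi$, because $\E\Tr(\Xi^\top M^{xx}\Xi C^{xx})\ge c\Tr\Xi^\top\Xi$. Hence the maxima converge as well. Finally,~\eqref{eq:stat} is the first-order condition in $\Xi$, and~\eqref{eq:grad} follows by differentiating in $\Psi$ at the maximizer.
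\end{proof}

\subsection{A lower bound on the spectral threshold}

\begin{lem}\label{lem:CS}
Suppose that $\kappa\le1$. For every $\eta>\eta_\ast$, the form $S_\eta$ associated with $H_n+\eta I$ is positive definite.
\end{lem}

\begin{proof}
Let $\Psi$ be a null vector of $S_\eta$. By~\eqref{eq:stat} and~\eqref{eq:grad}, the associated $Z$ is a fixed point of $\cK_{M,R}[Z]\coloneqq\cS_{\Gamma,\Lambda}[\E[MZR]]$. Consider the positive map on $\cD_{k+r}$ defined as $\cK_M$ is, but with $M\oplus R$ and $\Gamma\oplus\Lambda$ in place of $M$ and $\Gamma$. With $t=\|Z\|$, its $j$th iterate sends
\[
\begin{pmatrix}tI&Z\\Z^\top&tI\end{pmatrix}\succeq0\qquad\text{to}\qquad\begin{pmatrix}t\,\cK_M^j[I]&\cK_{M,R}^j[Z]\\\cK_{M,R}^j[Z]^\top&t\,\cK^j[I]\end{pmatrix}\succeq0 .
\]
Therefore $\|Z\|^2\le t^2\|\cK_M^j[I]\|\,\|\cK^j[I]\|$. The right-hand side tends to zero, since $\rho(\cK_M)\kappa<1$. Thus $Z=0$, and $\Psi=0$ by~\eqref{eq:stat}.

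Hence $S_\eta$ is nonsingular on $(\eta_\ast,\infty)$. By~\eqref{eq:Sn}, $S_\eta(\Psi)$ is concave, and so continuous, in $\eta$. For large $\eta$ we have $H_n+\eta I\succeq I$ w.h.p., so $S_\eta$ is positive definite. It remains so on the whole interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The matrices $H_n$ and $\wH_n$ share the compression $P_n$, of codimension at most $d_\ast$. Interlacing gives $\lambda_j(H_n)\le\lambda_{j+d_\ast}(\wH_n)$ for all $j$, and $\lambda_j(H_n)\ge\lambda_1(\wH_n)$ for $j>d_\ast$. The first assertion follows from Proposition~\ref{prop:edge}, since $\wH_n$ does not involve $\Lambda$.

Let $\kappa\le1$ and $\eta>\eta_\ast$. By Proposition~\ref{prop:schur} and Lemma~\ref{lem:CS}, both $P_n+\eta I$ and its Schur complement are positive definite w.h.p. Hence $\lambda_1(H_n)>-\eta$ w.h.p., which proves the second assertion.
\end{proof}

\section{Optimality of the TAP Hessian}\label{section:TAP}

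In this section we assume Assumption~\ref{hyp:C} and use the preprocessing of Definition~\ref{def:TAP}. We shift it by $\eta_\ell J^x$ in layer $\ell$. A scalar $\eta$ denotes a common shift.

\subsection{Fixed-point analysis of the Dyson equation}
Parametrize $B=\cS[\E R]+\eta J^x-D$, so that $B^h=I-D^h$. With $w=(\omega,v)$ and $p=(g,v)$, the quadratic form of $\bM^{-1}$ is
\[
w^\top C^{-1}w-\|\omega-g\|^2+p^\top Dp .
\]
To compute $M$, solve $\bM^{-1}(\omega,p)=(0,s)$ and put $f=s-Dp$. The equations read $C^{-1}w=f$ and $\omega-g=f^h$. Hence $p=w-J^hf=R(s-Dp)$. Since $p=Ms$ and $M$ is symmetric,
\begin{equation}\label{eq:RM}
R-M=RDM=MDR .
\end{equation}
Thus $(I+RD)(I-MD)=I$ and $M=(I+RD)^{-1}R$. The Dyson equation~\eqref{eq:MDE} becomes
\begin{equation}\label{eq:FPeta}
D=\Phi_\eta(D)\coloneqq\cS[N(D)]+\eta J^x,\qquad N(D)=\E[R-M].
\end{equation}
For $D\in\cO$,~\eqref{eq:elim} gives
\begin{equation}\label{eq:Sigma}
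\Sigma^{-1}=C^{-1}+\diag\big((I-D^h)^{-1}-I,\;D^x\big)\succeq c_0I .
\end{equation}
So $\bM$ is well defined and bounded for $D\in\cO$, and $M^{xx}=\Sigma^{xx}\succ0$.

\begin{lem}\label{lem:exist}
For every $\eta\ge0$, equation~\eqref{eq:FPeta} has a largest solution $D_\eta\in\cO$. As $\eta\downarrow0$, it converges to $D_\ast=D_0$. If $\kappa>1$, then $D_\ast\ne0$.
\end{lem}

\begin{proof}
The derivative of $N$ in the direction $Z$ is $\E[MZM]$, and $N(0)=0$. Hence $\Phi_\eta$ is nonnegative and order preserving on the convex set $\cO$. Put $t=c_0^{-1}-1$ and $V=I-D^h$. By~\eqref{eq:Sigma},
\[
\Sigma\succeq\diag\big((tI+V^{-1})^{-1},\,(c_0^{-1}I+D^x)^{-1}\big).
\]
Together with~\eqref{eq:elim}, this gives
\[
N(D)^{hh}\preceq t(I+tV)^{-1}\preceq tI,\qquad N(D)^{xx}\preceq I-(c_0^{-1}I+D^x)^{-1}.
\]
Thus, for $\eta$ in a bounded set, there is $\bar a>0$ such that $\Phi_\eta(D)^x\preceq\bar aI$ on $\cO$. Let $\bar D=\diag(\bar qI,\bar aI)$, with $\bar q=1-(c_0^{-1}+\bar a)^{-1}$. Then $\Phi_\eta(\bar D)\preceq\bar D$, and every solution in $\cO$ lies below $\bar D$.

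The iterates $\Phi_\eta^j(\bar D)$ therefore decrease to the largest solution $D_\eta$. It dominates every $D$ with $0\preceq D\preceq\bar D$ and $D\preceq\Phi_\eta(D)$. In particular, $D_\eta$ is monotone in $\eta$. Its limit as $\eta\downarrow0$ is a solution that dominates $D_0$, so it equals $D_0$.

Finally, let $\cK[Z]=\kappa Z$ with $0\ne Z\succeq0$. Since $R$ is bounded, for small $\epsilon>0$,
\[
N(\epsilon Z)=\epsilon\,\E\big[RZ^{1/2}(I+\epsilon Z^{1/2}RZ^{1/2})^{-1}Z^{1/2}R\big]\succeq\epsilon(1-O(\epsilon))\,\E[RZR].
\]
If $\kappa>1$, then $\Phi_0(\epsilon Z)\succeq\epsilon Z$ for small $\epsilon$, and so $D_\ast\succeq\epsilon Z$.
\end{proof}

The next lemma shows that each solution certifies its own stability on its range.

\begin{lem}\label{lem:certificate}
Let $D\in\cO$ solve~\eqref{eq:FPeta} with $\eta\ge0$. Set $Q=N(D)^{xx}$ and $\widehat D=D-DJ^hD$. Then $\widehat D\succeq0$ has the same range as $D$, and for some $\vartheta<1$,
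\begin{equation}\label{eq:certificate}
\cK_M^{|\cV|}[\widehat D]\preceq\vartheta\widehat D,\qquad Q\succeq\E[M^{xx}D^xM^{xx}].
\end{equation}
In particular, $Q=0$ implies $D=0$.
\end{lem}

\begin{proof}
We have $D_\ell^h=Q_\pi\prec I$ and $\widehat D_\ell=\diag(Q_\pi-Q_\pi^2,D_\ell^x)$, which gives the first claim. Applying~\eqref{eq:RM} twice yields $R-M=MDM+MDRDM$. Hence
\begin{equation}\label{eq:split}
N(D)=\E[M\widehat DM]+\Omega,\qquad\Omega\coloneqq\E[MDCDM]\succeq0 .
\end{equation}
This proves the second inequality in~\eqref{eq:certificate}. Since $M^{xx}\succ0$, it also proves the last claim. For the first inequality, we may assume that $D\neq0$.

Consider the $h$-blocks. For a typical unit, let $\bar x=(MDu)^x$. By~\eqref{eq:RM},
\[
Q=\E[MDC]^{xx}=\E[\bar xx^\top],\qquad\Omega^{xx}=\E[\bar x\bar x^\top].
\]
Thus $\Omega^{xx}-Q^2=\E[(\bar x-Qx)(\bar x-Qx)^\top]\succeq0$. By~\eqref{eq:split},
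\[
\cK_M[\widehat D]^h_\ell=Q_\pi-\Omega_\pi^{xx}\preceq\widehat D_\ell^h .
\]

Now consider the $x$-blocks. Let $\delta$ be $c_0$ times the smallest nonzero eigenvalue of $D$, over all layers. Then $DCD\succeq\delta D\succeq\delta\widehat D$. By~\eqref{eq:FPeta} and~\eqref{eq:split}, $D^x\succeq(1+\delta)\cK_M[\widehat D]^x$. With $\vartheta=(1+\delta)^{-1}$, we have shown that
\[
\cK_M[\widehat D]\preceq\diag(\widehat D^h,\vartheta\widehat D^x).
\]

The sequence $\cK_M^j[\widehat D]$ is therefore decreasing. For $j\ge1$, its $x$-blocks are at most $\vartheta\widehat D^x$. Roots have no $h$-block, so $\cK_M[\widehat D]_\ell\preceq\vartheta\widehat D_\ell$ at every root. If $\cK_M^j[\widehat D]_\pi\preceq\vartheta\widehat D_\pi$, then
\[
\cK_M^{j+1}[\widehat D]^h_\ell=\E\big[M_\pi\,\cK_M^j[\widehat D]_\pi\,M_\pi\big]^{xx}\preceq\vartheta\,\cK_M[\widehat D]^h_\ell\preceq\vartheta\widehat D_\ell^h .
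\]
The factor $\vartheta$ thus passes down one generation at each step, and reaches every layer after $|\cV|$ steps.
\end{proof}

\begin{lem}\label{lem:stable}
The solution $D_\eta$ is stable for every $\eta>0$, so $\lambda_-^\ast\ge0$. If the model is noncritical, then $D_\ast$ is stable and $\lambda_-^\ast>0$.
\end{lem}

\begin{proof}
If $\eta>0$, then $D_\eta^x\succ0$, and so $Q\succ0$ by~\eqref{eq:certificate}. Hence $\widehat D\succ0$, and~\eqref{eq:certificate} gives $\rho(\cK_M)<1$.

At $D=D_\ast$, continuity gives $\rho(\cK_M)\le1$. Suppose that equality holds, and choose $0\ne\Upsilon\succeq0$ with $\cK_M^\ast[\Upsilon]=\Upsilon$. By~\eqref{eq:certificate}, $\langle\Upsilon,\widehat D\rangle=0$, and therefore $\langle\Upsilon,D\rangle=0$. Put $\Upsilon'=\cS^\ast[\Upsilon]\succeq0$. Then
\[
\langle\Upsilon',\E[MDM]\rangle=\langle\Upsilon,\cK_M[D]\rangle=\langle\Upsilon,D\rangle=0,
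\]
so $\Upsilon'MD=0$ almost surely. By~\eqref{eq:RM}, $\Upsilon'R=\Upsilon'M$, and hence $R\Upsilon'R=M\Upsilon'M$. It follows that $\cK^\ast[\Upsilon]=\cK_M^\ast[\Upsilon]=\Upsilon$, which noncriticality excludes. The assertions on $\lambda_-^\ast$ follow from Proposition~\ref{prop:edge}, since $\mathcal I$ is open.
\end{proof}

\subsection{Spectral phase transition and weak recovery}
Let $D$ be the stable solution for a shift $(\eta_\ell)$ whose edge is positive, and let $Q=N(D)^{xx}$. By~\eqref{eq:RM}, $\E[MDR]=N(D)$. Thus $\Psi=Q$ and $\Xi=D^x$ give $Z=D$ and satisfy~\eqref{eq:stat}. Equations~\eqref{eq:grad} and~\eqref{eq:FPeta} then yield
\begin{equation}\label{eq:null}
S_\eta(Q,\Psi')=\sum_\ell a_\ell\eta_\ell\Tr\Psi'_\ell\qquad\text{for every }\Psi'.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:TAP}]
(1) The convergence is given by Theorem~\ref{thm:lower}. If $\kappa<1$, the model is noncritical and $\lambda_-^\ast>0$ by Lemma~\ref{lem:stable}. Let $\kappa=1$, and suppose that $\lambda_-^\ast>0$. By uniqueness and continuity of stable solutions, the stable solution at $\eta=0$ is $\lim_{\eta\downarrow0}D_\eta=D_\ast$. Lemma~\ref{lem:CS} and~\eqref{eq:null} force $Q=0$, and so $D_\ast=0$. But then $M=R$ and $\rho(\cK_M)=\kappa=1$, a contradiction. Hence $\lambda_-^\ast=0$.

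(2) By Lemmas~\ref{lem:exist}--\ref{lem:stable}, $\lambda_-^\ast>0$ and $Q\ne0$. Let $v=v(Q)$ be the minimizer in~\eqref{eq:Sn}. Then $H_n^\ast v\in\cX$, and its inner product with $(X^\ell\Psi_\ell'^\top)$ equals $nS_n(Q,\Psi')$. This is $o_{\mathbb P}(n)$ by~\eqref{eq:null}. Therefore
\begin{equation}\label{eq:quasi}
\|H_n^\ast v(Q)\|=o_{\mathbb P}(\sqrt n),\qquad\|v(Q)\|\ge c\sqrt n\quad\text{w.h.p.},
\end{equation}
and $H_n^\ast$ has an eigenvalue tending to zero. In particular, $P_n-\lambda_1(H_n^\ast)I\succeq\frac12\lambda_-^\ast I$ w.h.p.

Let $v_\parallel+v_\perp$ be a unit bottom eigenvector, decomposed along $\cX\oplus\cX^\perp$. Projecting the eigenvalue equation onto $\cX^\perp$ gives $\frac12\lambda_-^\ast\|v_\perp\|\le\|H_n^\ast\|\,\|v_\parallel\|$. Hence $\|v_\parallel\|\ge c$ w.h.p.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
In each layer, merge all labels with $\|C_\ell(y)\|>t$ into one symbol. The new conditional second moment is bounded, and it converges to $C_\ell$ in $L^2$ as $t\to\infty$. We may therefore assume that $C$ is bounded and that $\kappa>1$.

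Next, replace each label, independently with probability $\epsilon$, by the label of an independent typical unit. Replace $Y^e$ by $(1-\epsilon)Y^e+\sqrt{1-(1-\epsilon)^2}\,G'^e$, with fresh noise $G'^e$. The new data follow a model of the same form, with parameters $(1-\epsilon)C+\epsilon\,\E C$ and $(1-\epsilon)\Lambda_e$. Assumption~\ref{hyp:C} holds for every $\epsilon>0$.

The resulting operator $\cK_\epsilon$ is polynomial in $\epsilon$. At $\epsilon=1$, we have $R^{hh}=0$ and $\Lambda=0$. The $x$-block of $\cK_1[Z]_\ell$ then depends only on the $x$-blocks of the children of $\ell$, and its $h$-block depends only on the parent. Hence $\cK_1$ is nilpotent, and $\det(\mathrm{Id}-\cK_\epsilon)$ is a nonzero polynomial. For all small $\epsilon>0$, the model is thus noncritical and has $\rho(\cK_\epsilon)>1$. Theorem~\ref{thm:TAP} applies.
\end{proof}

\subsection{Exact overlaps for scalar models}

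\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
By irreducibility, every nonnegative eigenvector of $\cK^\ast$ has eigenvalue $\kappa>1$. So the model is noncritical, and Theorem~\ref{thm:TAP}(2) applies.

\emph{Step 1: The outlier is simple and lowest.}
View $S$ as a symmetric matrix indexed by the layers with $r_\ell=1$. For such a layer, the maximum in~\eqref{eq:Slim} equals
\[
\frac{\big(\Psi_\ell-\E[M^{hx}C^{hx}]\,\Psi_\pi\big)^2}{\E[M^{xx}C^{xx}]}-\E[M^{hh}R^{hh}]\,\Psi_\pi^2 .
\]
For a layer with $r_\ell=0$, only the last term is present. By~\eqref{eq:Sigma}, the positive definite $2\times2$ matrices $\Sigma^{-1}$ and $C^{-1}$ have the same off-diagonal entry. Hence $M^{hx}=\Sigma^{hx}/V_\pi$ has the sign of $C^{hx}$. An edge contributes $-a_\ell a_m\Lambda_e^2\Psi_\ell\Psi_m$.

All off-diagonal entries of $S$ are therefore nonpositive. They are negative for the pairs $\{\ell,\pi(\ell)\}$ with $\mathbb P(C_\ell^{hx}\ne0)>0$, and for edges with $\Lambda_e\ne0$. These links form a connected graph. Indeed, assign the coordinate $Z_\ell^x$ to the layer $\ell$, and $Z_\ell^h$ to $\pi(\ell)$. By~\eqref{eq:S}, a nonzero entry of $\cK$ joins two coordinates whose layers coincide or are joined by at most two links.

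By~\eqref{eq:null}, $Q$ is a nonzero nonnegative null vector of $S$. Apply the Perron--Frobenius theorem to $tI-S$ with $t$ large. It shows that all $Q_\ell>0$, that $S\succeq0$, and that the kernel of $S$ is spanned by $Q$.

The map $(\Psi,\tilde v)\mapsto n^{-1/2}v(\Psi)+\tilde v$, with $\tilde v\in\cX^\perp$, has bounded norm and bounded inverse w.h.p. It transforms the form of $H_n^\ast$ into $S_n\oplus P_n$. By the min--max principle, $\lambda_1(H_n^\ast)\pto0$ and $\lambda_2(H_n^\ast)\ge c$ w.h.p. By~\eqref{eq:quasi}, the unit bottom eigenvector is $\pm v(Q)/\|v(Q)\|+o_{\mathbb P}(1)$.

\emph{Step 2: The norm in each layer.}
For a small shift $\eta=(\eta_\ell)$ of arbitrary signs, the edge remains positive, and the stable solution gives $Q(\eta)=Q+O(\|\eta\|)$. By~\eqref{eq:null},
\[
S_\eta(Q)=2S_\eta(Q(\eta),Q)-S_\eta(Q(\eta))+S_\eta(Q-Q(\eta))=\sum_\ell a_\ell\eta_\ell Q_\ell+O(\|\eta\|^2).
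\]
Using the unshifted minimizer $v=v(Q)$ as a test vector in~\eqref{eq:Sn}, we also have
\[
S_{n,\eta}(Q)\le S_{n,0}(Q)+\frac1n\sum_\ell\eta_\ell\|v^\ell\|^2 .
\]
Take $\eta_\ell=\pm t$ in one layer and zero elsewhere. Letting $n\to\infty$ and then $t\to0$ gives $\|v^\ell\|^2/n_\ell\pto Q_\ell$. Since $\langle v^\ell,X^\ell\rangle/n_\ell\pto Q_\ell$, the squared cosine converges to $Q_\ell^2/Q_\ell=Q_\ell$.
\end{proof}

\section{Deep generative priors}\label{section:priors}

\subsection{The transition of LAMP}
For a generative prior the labels are constant, so that
\[
R_0=1,\qquad R_\ell=\begin{pmatrix}0&b_\ell\\b_\ell&1\end{pmatrix}\quad(1\le\ell\le L).
\]
Set $o_0=Z_0^x$ and $o_\ell=b_\ell^2Z_\ell^h+Z_\ell^x$. For the spiked Wigner model,
\[
\cK[Z]_\ell^h=o_{\ell-1},\qquad\cK[Z]_{\ell-1}^x=\frac{a_\ell}{a_{\ell-1}}b_\ell^2Z_\ell^x,\qquad\cK[Z]_L^x=\beta^2o_L .
\]
This matrix is irreducible, and every cycle in its graph passes through $Z_L^x$. Hence $\kappa$ is the positive solution of $\sum_j\mathsf w_j\kappa^{-j}=1$, where $\mathsf w_j$ is the total weight of the first-return paths of length $j$ at $Z_L^x$. Such a path goes back to some layer $\ell$ with weight $a_\ell^{-1}\prod_{j>\ell}b_j^2$, and returns with weight $\beta^2\prod_{j>\ell}b_j^2$. Thus $\sum_j\mathsf w_j=\beta^2\chi$, and $\kappa-1$ has the sign of $\beta^2\chi-1$.

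\begin{proof}[Proof of Theorem~\ref{thm:LAMP}]
For $\theta\ge0$, define a spectral matrix $H_\theta$ by
\[
\langle v,H_\theta v\rangle=\theta\,\mathcal E(v)-v^{L\top}(\beta Y-\beta^2I)v^L,\qquad\mathcal E(v)=\|v^0\|^2+\sum_{\ell=1}^L\frac{\|v^\ell-b_\ell W^\ell v^{\ell-1}\|^2}{1-b_\ell^2}.
\]
A direct computation of $C_\ell^{-1}-J^h$ shows that $H_1=H_n^\ast$. Since the $W^\ell$ have bounded norms, $c\|v\|^2\le\mathcal E(v)\le c^{-1}\|v\|^2$ w.h.p.

The form $\mathcal E$ is the precision form of a Gaussian Markov chain with marginal covariances $K_\ell$. Its minimum over $v^0,\dots,v^{L-1}$ is therefore $v^{L\top}K_L^{-1}v^L$. So, for $\theta>0$, the number of negative eigenvalues of $H_\theta$ equals the number of eigenvalues of $F_n$ larger than $\theta$. Moreover, extending $v^L=\hat x$ by this minimization gives a vector $\hat v$ with $H_{\theta_1}\hat v=0$ and $1\le\|\hat v\|=O(1)$.

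(2) By Theorem~\ref{thm:scalar}, for every small fixed $\epsilon>0$, w.h.p.\ $H_{1+\epsilon}$ is positive definite and $H_{1-\epsilon}$ has exactly one negative eigenvalue. This proves the claims on $\theta_1$ and $\theta_2$. It follows that $\|H_1\hat v\|\pto0$, so $\hat v$ is asymptotically parallel to the bottom eigenvector of $H_n^\ast$. Hence $\langle\hat x,x^L\rangle^2/n\pto Q_L$. Finally, for $D_\ell=\diag(q_{\ell-1},A_\ell)$,
\[
(I+R_\ell D_\ell)^{-1}R_\ell=\frac1{1+A_\ell s_\ell}\begin{pmatrix}-b_\ell^2A_\ell&b_\ell\\b_\ell&s_\ell\end{pmatrix},
\]
which turns~\eqref{eq:FP} into~\eqref{eq:LAMPFP}.

(1) Let $\lambda_-(\theta)$ be the edge of $H_\theta$. The bounds on $\mathcal E$ show that it is continuous and strictly increasing. Since $\beta<1$, we have $\lambda_-(0)=\beta^2-2\beta<0$, while $\lambda_-(1)>0$ by Theorem~\ref{thm:TAP}. Let $\theta_\ast\in(0,1)$ be its zero. By Theorem~\ref{thm:lower}, $\lambda_j(H_\theta)\pto\lambda_-(\theta)$ for all fixed $j$ and $\theta$. Hence $\theta_j\pto\theta_\ast$, and $\langle\hat v,H_{\theta_\ast}\hat v\rangle\pto0$.

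Choose $\beta'>\beta$ with $\beta'^2\chi<1$. Let $H'$ be built with the preprocessing of $H_{\theta_\ast}$ from the data $Y+(\beta'-\beta)x^Lx^{L\top}/n$. The edge is unchanged, so Theorem~\ref{thm:lower} gives $\lambda_1(H')\pto0$. Therefore
\[
\beta(\beta'-\beta)\frac{\langle\hat x,x^L\rangle^2}{n}=\langle\hat v,(H_{\theta_\ast}-H')\hat v\rangle\le o_{\mathbb P}(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:PR}]
In case (1), add a child of layer $L$ with $r=0$ and relative width $\alpha$. In case (2), add a root of relative width $\alpha$, joined to layer $L$ by an edge with $\Lambda=\beta$. The computation of $\kappa$ is as above, with the factor $\beta^2$ replaced by $\alpha\,\E[(C_{L+1}-1)^2]$ and by $\alpha\beta^4$, respectively. For $y=|h|$, we have $\E[(h^2-1)^2]=2$.

If $\kappa>1$, degrade the data as in the proof of Corollary~\ref{cor:all}. The resulting model is scalar and irreducible, satisfies Assumption~\ref{hyp:C}, and still has $\kappa>1$. Theorem~\ref{thm:scalar} gives a positive overlap in layer $L$.
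\end{proof}

\subsection{The statistical threshold}

\begin{proof}[Proof of Theorem~\ref{thm:IT}]
(1) Here $\chi=1+4/(\pi^2a_0)$. Let $x$ and $x'$ be generated with the same matrix $W^1$ from independent latent vectors, whose angle we denote by $\pi/2-\psi$. Given the latent vectors, the products $x_ix_i'$ are i.i.d.\ signs with mean $2\psi/\pi$.

The variable $\psi$ has density proportional to $\cos^{n_0-2}\psi$ on $(-\pi/2,\pi/2)$. This density is even, and its negative logarithm has second derivative at least $n_0-2$. Hence $\E e^{t\psi}\le e^{t^2/(2(n_0-2))}$. Together with Hoeffding's lemma, this gives
\[
\E\exp\Big(\frac{t\langle x,x'\rangle}{\sqrt n}\Big)\le e^{\chi_nt^2/2},\qquad\chi_n=1+\frac{4n}{\pi^2(n_0-2)}\to\chi .
\]

Choose $\beta'>\beta$ with $\beta'^2\chi<1$. Let $\mathsf L$ be the likelihood ratio of $(W^1,Y)$ at strength $\beta'$ against strength $0$. Averaging the last bound over $t\sim\mathcal N(0,\beta'^2)$, we obtain
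\[
\E_0\mathsf L^2=\E\exp\Big(\frac{\beta'^2\langle x,x'\rangle^2}{2n}\Big)\le(1-\beta'^2\chi_n)^{-1/2}=O(1).
\]
The relative entropy $\E_{\beta'}\log\mathsf L\le\log\E_0\mathsf L^2$ is thus bounded. Let $\mathsf m(t)=\E\|\E[xx^\top\mid W^1,Y]\|_{\rm F}^2$ at strength $\sqrt t$. This function is nondecreasing, because a weaker observation can be simulated from a stronger one. By the I-MMSE identity for Gaussian channels~\cite{gsv},
\[
\E_{\beta'}\log\mathsf L=\frac1{4n}\int_0^{\beta'^2}\mathsf m(t)\,\mathrm dt .
\]
Hence $\mathsf m(\beta^2)=O(n)$. For every unit-norm estimator, $\E\langle\hat x,x\rangle^2\le\mathsf m(\beta^2)^{1/2}=o(n)$.

(2) Feed each vector of $\{\pm1\}^{n_1}$ through the layers $2,\dots,L$. This gives at most $2^{n_1}$ candidates in $\{\pm1\}^n$, including $x^L$, all independent of $G$. For each candidate $\xi$, we have $\xi^\top G\xi/n\sim\mathcal N(0,2/n)$. By a union bound, the maximum of these variables is at most $2\sqrt{a_1\log2}+o_{\mathbb P}(1)$. On the other hand, $x^{L\top}Yx^L/n\pto\beta$. The candidate $\hat\xi$ that maximizes $\xi^\top Y\xi$ therefore satisfies
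\[
\beta\,\frac{\langle\hat\xi,x^L\rangle^2}{n^2}\ge\beta-2\sqrt{a_1\log2}-o_{\mathbb P}(1).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{aubin20} B. Aubin, B. Loureiro, A. Baker, F. Krzakala, and L. Zdeborov\'a, \emph{Exact asymptotics for phase retrieval and compressed sensing with random generative priors}, MSML (2020), arXiv:1912.02008.

\bibitem{aubin19} B. Aubin, B. Loureiro, A. Maillard, F. Krzakala, and L. Zdeborov\'a, \emph{The spiked matrix model with generative priors}, NeurIPS (2019), arXiv:1905.12385.

\bibitem{bbp} J. Baik, G. Ben Arous, and S. P\'ech\'e, \emph{Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices}, Ann. Probab. \textbf{33} (2005).

\bibitem{bbvh} A. S. Bandeira, M. T. Boedihardjo, and R. van Handel, \emph{Matrix concentration inequalities and free probability}, Invent. Math. \textbf{234} (2023).

\bibitem{bcsv} A. S. Bandeira, G. Cipolloni, D. Schr\"oder, and R. van Handel, \emph{Matrix concentration inequalities and free probability II. Two-sided bounds and applications}, arXiv:2406.11453.

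\bibitem{cocola} J. Cocola, P. Hand, and V. Voroninski, \emph{Nonasymptotic guarantees for spiked matrix recovery with generative priors}, NeurIPS (2020), arXiv:2006.07953.

\bibitem{defilippis} L. Defilippis, Y. Dandi, P. Mergny, F. Krzakala, and B. Loureiro, \emph{Optimal spectral transitions in high-dimensional multi-index models}, arXiv:2502.02545.

\bibitem{gsv} D. Guo, S. Shamai, and S. Verd\'u, \emph{Mutual information and minimum mean-square error in Gaussian channels}, IEEE Trans. Inf. Theory \textbf{51} (2005).

\bibitem{hand} P. Hand, O. Leong, and V. Voroninski, \emph{Phase retrieval under a generative prior}, NeurIPS (2018).

\bibitem{kzm} F. Kova\v{c}evi\'c, Y. Zhang, and M. Mondelli, \emph{Spectral estimators for multi-index models: precise asymptotics and optimal weak recovery}, COLT (2025).

\bibitem{kmp} F. Krzakala, P. Mergny, and V. Piccolo, \emph{Spectral phase transitions in Gaussian multi-index models}, arXiv:2608.12183.

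\bibitem{redemption} F. Krzakala, C. Moore, E. Mossel, J. Neeman, A. Sly, L. Zdeborov\'a, and P. Zhang, \emph{Spectral redemption in clustering sparse networks}, Proc. Natl. Acad. Sci. USA \textbf{110} (2013).

\bibitem{lehner} F. Lehner, \emph{Computing norms of free operators with matrix coefficients}, Amer. J. Math. \textbf{121} (1999).

\bibitem{lmr} S. Liu, S. Mohanty, and P. Raghavendra, \emph{On statistical inference when fixed points of belief propagation are unstable}, FOCS (2021).

\bibitem{luli} Y. M. Lu and G. Li, \emph{Phase transitions of spectral initialization for high-dimensional non-convex estimation}, Inf. Inference \textbf{9} (2020).

\bibitem{maillard} A. Maillard, F. Krzakala, Y. M. Lu, and L. Zdeborov\'a, \emph{Construction of optimal spectral methods in phase retrieval}, arXiv:2012.04524.

\bibitem{manoel} A. Manoel, F. Krzakala, M. M\'ezard, and L. Zdeborov\'a, \emph{Multi-layer generalized linear estimation}, ISIT (2017).

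\bibitem{mkk} P. Mergny, J. Ko, and F. Krzakala, \emph{Spectral phase transition and optimal PCA in block-structured spiked models}, ICML (2024), arXiv:2403.03695.

\bibitem{mm} M. Mondelli and A. Montanari, \emph{Fundamental limits of weak recovery with applications to phase retrieval}, Found. Comput. Math. \textbf{19} (2019).

\bibitem{pwbm} A. Perry, A. S. Wein, A. S. Bandeira, and A. Moitra, \emph{Optimality and sub-optimality of PCA I: Spiked random matrix models}, Ann. Statist. \textbf{46} (2018).

\bibitem{saade} A. Saade, F. Krzakala, and L. Zdeborov\'a, \emph{Spectral clustering of graphs with the Bethe Hessian}, NeurIPS (2014).

\bibitem{ysl} X. Yang, S. Sen, and Y. M. Lu, \emph{Sharp spectral thresholds for multi-view spiked Wigner models}, arXiv:2605.19894.

\bibitem{zjvm} Y. Zhang, H. C. Ji, R. Venkataramanan, and M. Mondelli, \emph{Optimal estimation in orthogonally invariant generalized linear models: spectral initialization and approximate message passing}, arXiv:2602.09240.

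\end{thebibliography}
\end{document}
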